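\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\car}[1]{\|#1\|_{\mathcal{C}}}
\DeclareMathOperator{\BMO}{BMO}

\begin{document}

\title{Carleson conditions for weights: A short proof with sharp powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bortz, Egert and Saari that a weight with small Fefferman--Kenig--Pipher Carleson norm has $A_\infty$ constant quantitatively close to one. The proof consists of one integration by parts and one averaging. It bounds the logarithm of the $A_\infty$ constant by the Carleson norm itself, rather than by its square root, and it needs neither doubling nor smallness. This answers a question of those authors.

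We also obtain a linear converse for small constants and record a consequence for elliptic measures.
\end{abstract}
\maketitle

\section{Introduction}
\noindent This note is concerned with the quantitative form of a characterization of $A_\infty$ weights found by Fefferman, Kenig and Pipher \cite{FKP} in their work on the Dirichlet problem. With $\phi(x):=\pi^{-n/2}e^{-|x|^2}$ and $\phi_r(x):=r^{-n}\phi(x/r)$, it says that a doubling weight $w$ on $\rn$ belongs to $A_\infty$ exactly when
\begin{equation}\label{mu.eq}
d\mu_w(r,x):=|\nabla_x\log(\phi_r*w)(x)|^2\,r\,dx\,dr
\end{equation}
is a Carleson measure on $(0,\infty)\times\rn$.

Korey \cite{KorC} established a vanishing version of this result. Bortz, Egert and Saari \cite[Theorem 1.1]{BES} then found a rate: if $w$ is doubling and the Carleson norm $\car{\mu_w}$ is small enough, then
\begin{equation}\label{bes.eq}
\log[w]_{A_\infty}\le C_1\car{\mu_w}^{1/2},\qquad \|\log w\|_{\BMO}\le C_2\car{\mu_w}^{1/4}.
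\end{equation}
Their threshold and constants depend on $n$ and on the doubling constant. They asked in \cite[Section 5.1]{BES} whether both exponents can be doubled. We give a simpler proof of \eqref{bes.eq}, which also shows that the answer is yes. The norms are recalled in Section~\ref{notation.sec}.

\begin{theorem}\label{main.thm}
Let $w$ be a non-trivial weight on $\rn$ such that $\phi_r*w$ is finite for all $r>0$, for instance a doubling weight. If $\car{\mu_w}<\infty$, then $\log w$ is locally integrable and
\[
\log[w]_{A_\infty}\le C\car{\mu_w},\qquad
\|\log w\|_{\BMO}\le C\Big(\sqrt{\car{\mu_w}}+\car{\mu_w}\Big),
\]
where $C$ depends only on $n$.
\end{theorem}

\begin{remarks}
(1) For $\car{\mu_w}\le1$ we recover \eqref{bes.eq}, with dimensional constants. The local version of \eqref{bes.eq} in \cite[Section 3.1]{BES} follows in the same way from Theorem~\ref{local.thm} below.\\
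(2) The powers are optimal as $\car{\mu_w}\to0$. We check this in Section~\ref{remarks.sec}, where we also comment on the absence of a doubling hypothesis.
\end{remarks}

The proof in \cite{BES} integrates the equation satisfied by $\log u$, where $u$ is the heat extension of $w$, over a Carleson box. This leaves errors on the top and the sides of the box, which are linear in $\nabla\log u$ and cause the square root. They are controlled by interior estimates for two derivatives of $u$, the parabolic Harnack inequality, doubling, and a sum over scales that converges when the Carleson norm is small.

We use none of these tools, because there will be no errors to estimate. In place of $\log u$ we work with
\[
H=\frac uc-1-\log\frac uc ,
\]
where $c$ is the value of $u$ at a point above the ball under consideration. The heat operator applied to $H$ still produces the density of $\mu_w$. But $H$ is non-negative and vanishes at the chosen point. If we test against a heat kernel with pole at that point, the top therefore contributes nothing and the sides contribute with the favorable sign. The bottom dominates the quantity defining $[w]_{A_\infty}$, whatever $c$ is. We are thus free to average over the pole, and this removes the singularity of the kernel.

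The same function $H$ yields a converse, Theorem~\ref{converse.thm}, which improves the square root bound of \cite[Section 3.2]{BES} to a linear one. Section~\ref{dkp.sec} carries the new powers over to elliptic measures. Neither is needed for Theorem~\ref{main.thm}.

Several ingredients have been used before. The equation for $\log u$ is the starting point of both \cite{FKP} and \cite{BES}. Writing the defect in Jensen's inequality as a minimum of integrals of non-negative functions, so as to change the underlying measure, is the device of Holley and Stroock \cite{HS}; see \cite{Cha} for general convex functions. Slavin and Zatitskii \cite{SZ} pass from heat averages to ball averages of non-negative functions in their study of $\BMO$ and $A_p$. Our test function is a variant of the truncated kernel behind the mean value formula for the heat equation \cite{Wat}. The bound for $\|\log w\|_{\BMO}$ in terms of $\sqrt{\log[w]_{A_\infty}}$ is due to Korey \cite{KorI}, and we include a short proof. Finally, as noted in \cite{BES}, the dyadic analog of the linear estimate can be read off from Buckley's work \cite{Buc}.

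\section{Notation}\label{notation.sec}
\noindent We write $B=B(x,r)$ for an open ball in $\rn$, $2B:=B(x,2r)$ for its double and $T(B):=(0,r)\times B$ for the Carleson box above it. The average of $f$ over $B$ is $f_B=\fint_Bf$. The operators $\nabla$ and $\Delta$ act in the space variable. Unless stated otherwise, constants $C$ depend only on $n$.

From now on a \emph{weight} is a locally integrable function $w\ge0$, not almost everywhere zero, such that $\phi_r*w$ is finite everywhere for all $r>0$. The last condition is what gives a meaning to \eqref{mu.eq}. It holds if $w$ is doubling, that is, if $\int_{2B}w\le C_w\int_Bw$ for all balls, since then $\int_{B(0,r)}w$ grows at most polynomially.

\begin{definition}
For a weight $w$ and a ball $B$, let
\[
J_w(B):=\log w_B-(\log w)_B
\]
if $\log w\in L^1(B)$, and $J_w(B):=\infty$ otherwise. The $A_\infty$ constant, the $\BMO$ norm of a function $f$ and the Carleson norm of a measure $\nu$ are given by
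\begin{gather*}
\log[w]_{A_\infty}:=\sup_BJ_w(B),\qquad
\|f\|_{\BMO}:=\sup_B\fint_B|f-f_B|,\\
\car{\nu}:=\sup_B\frac{\nu(T(B))}{|B|}.
\end{gather*}
\end{definition}

\section{Quantitative estimates on weights}
\noindent Let $w$ be a weight and let $u(s,y):=(\phi_{\sqrt s}*w)(y)$. The function $u$ is smooth and positive for $s>0$, and $4\partial_su=\Delta u$. Moreover, $u(s,\cdot)\to w$ almost everywhere as $s\to0$. Indeed, this is classical for the restriction of $w$ to any ball, and the extension of the remainder tends to zero inside that ball by dominated convergence. The substitution $s=r^2$ shows that for a ball $B$ of radius $\rho$,
\begin{equation}\label{box.eq}
\mu_w(T(B))=\frac12\int_0^{\rho^2}\!\!\int_B|\nabla\log u|^2\,dy\,ds .
\end{equation}

We will use the convex function
\[
F(a):=a-1-\log a\quad(a>0),\qquad F(0):=\infty,
\]
which satisfies $F\ge0$, $F(1)=F'(1)=0$ and $F''(a)=a^{-2}$. By the chain rule, for every constant $c>0$ the function $H:=F(u/c)$ solves
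\begin{equation}\label{heat.eq}
4\partial_sH=\Delta H-|\nabla\log u|^2 .
\end{equation}
The link between $F$ and the $A_\infty$ constant is as follows.

\begin{lemma}\label{F.lem}
For every ball $B$ and every $c>0$,
\begin{equation}\label{min.eq}
J_w(B)\le\fint_BF(w/c).
\end{equation}
If $J_w(B)<\infty$, then
\begin{equation}\label{osc.eq}
\fint_B|\log w-\log w_B|\le J_w(B)+\sqrt{2J_w(B)} .
\end{equation}
\end{lemma}

\begin{proof}
If $\log w\notin L^1(B)$, both sides of \eqref{min.eq} are infinite. Otherwise, expanding the definitions gives
\begin{equation}\label{split.eq}
\fint_BF(w/c)=J_w(B)+F(w_B/c),
\end{equation}
and \eqref{min.eq} follows. Next, $|\log a|\le F(a)+\sqrt{2F(a)}$ for all $a>0$. For $a\ge1$ this holds because $F(a)\ge\frac12(\log a)^2$ by the exponential series. For $a\le1$ we have $|\log a|=F(a)+1-a$, and $F(a)\ge\frac12(1-a)^2$ because $F''\ge1$ on $(0,1]$. Take $a=w/w_B$ and average over $B$. The Cauchy--Schwarz inequality and \eqref{split.eq} with $c=w_B$ give \eqref{osc.eq}.
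\end{proof}

\subsection{Case of finite Carleson norm}
The main estimate involves a single Carleson box.

\begin{theorem}\label{local.thm}
For every weight $w$ and every ball $B$,
\[
J_w(B)\le C\,\frac{\mu_w(T(2B))}{|B|}.
\]
\end{theorem}

\begin{proof}
After a translation and a dilation, $B=B(0,1)$. Put $t:=1/n$ and $R:=7/4$, and write
\[
p_\tau(\rho):=(\pi\tau)^{-n/2}e^{-\rho^2/\tau}
\]
for the radial profile of $\phi_{\sqrt\tau}$. The function $\tau\mapsto p_\tau(R)$ increases on $(0,t]$, since its logarithmic derivative is $R^2/\tau^2-n/(2\tau)$.

Fix $x\in B(0,1/4)$ and let $D:=B(x,R)$, so that $B\subset D\subset2B$. For $0\le s<t$ and $y\in\overline D$ define
\[
\psi(s,y):=p_{t-s}(|y-x|)-p_{t-s}(R)\ge0 .
\]
The first term solves the backward heat equation and $-p_{t-s}(R)$ increases with $s$. Hence $4\partial_s\psi+\Delta\psi\ge0$. On $\partial D$ we have $\psi=0$, and the outer normal derivative satisfies $\partial_\nu\psi\le0$. For $y\in B$ we have $\psi(0,y)\ge m:=p_t(5/4)-p_t(7/4)>0$.

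Now choose $c:=u(t,x)$, let $H:=F(u/c)\ge0$, and set
\[
E(s):=\int_DH(s,y)\psi(s,y)\,dy,\qquad 0<s<t.
\]
By \eqref{heat.eq} and Green's formula,
\begin{align*}
4E'(s)&=\int_DH\,(4\partial_s\psi+\Delta\psi)-\int_{\partial D}H\,\partial_\nu\psi-\int_D|\nabla\log u|^2\,\psi\\
&\ge-\int_{2B}|\nabla\log u(s,y)|^2\,p_{t-s}(|y-x|)\,dy .
\end{align*}
As $s\to t$, continuity of $H$ on $[t/2,t]\times\overline D$ gives
\[
0\le E(s)\le\int_DH(s,y)\,p_{t-s}(|y-x|)\,dy\longrightarrow H(t,x)=F(1)=0 .
\]
At the other endpoint, Fatou's lemma and \eqref{min.eq} give
\[
\liminf_{s\to0}E(s)\ge m\int_BF(w/c)\ge m|B|\,J_w(B).
\]
Integrating the inequality for $E'$, we therefore obtain
\[
4m|B|\,J_w(B)\le\int_0^t\!\!\int_{2B}|\nabla\log u(s,y)|^2\,p_{t-s}(|y-x|)\,dy\,ds .
\]
The left side does not depend on $x$. We integrate over $x\in B(0,1/4)$ and use that the heat kernel has integral one. By \eqref{box.eq},
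\[
4^{1-n}m|B|^2J_w(B)\le\int_0^t\!\!\int_{2B}|\nabla\log u|^2\,dy\,ds\le2\mu_w(T(2B)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Theorem~\ref{local.thm} gives $J_w(B)\le C\car{\mu_w}$ for all balls. This proves that $\log w$ is locally integrable, as well as the first estimate. The second follows from \eqref{osc.eq}, since
\[
\fint_B|\log w-(\log w)_B|\le2\fint_B|\log w-\log w_B|.\qedhere
\]
\end{proof}

\subsection{Case of small weight constant}
For the converse we test \eqref{heat.eq} against a fixed cutoff.

\begin{theorem}\label{converse.thm}
If $w$ is a weight with $\log[w]_{A_\infty}\le1$, then
\[
\car{\mu_w}\le C\log[w]_{A_\infty}.
\]
\end{theorem}

\begin{proof}
Let $L:=\log[w]_{A_\infty}$, $B_k:=B(0,2^k)$ and $c_k:=w_{B_k}$. By translation and dilation it is enough to show $\mu_w(T(B_0))\le CL$.

We start with the usual telescoping argument for $\BMO$ functions. By \eqref{osc.eq} we have $\fint_{B_k}|\log(w/c_k)|\le3\sqrt L$, and hence
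\[
|\log(c_{k+1}/c_k)|\le\fint_{B_k}\big(|\log(w/c_k)|+|\log(w/c_{k+1})|\big)\le A\sqrt L
\]
with $A:=3(1+2^n)$. Thus $|\log(c_k/c_0)|\le Ak\sqrt L$ for $k\ge0$. Since $F(e^\lambda)\le\lambda^2e^{|\lambda|}$ for $\lambda\in\R$, identity \eqref{split.eq} gives
\[
\fint_{B_k}F(w/c_0)\le(1+A^2k^2e^{Ak})L .
\]
Consequently there is $N=N(n)$ such that $\int_{B(0,\rho)}F(w/c_0)\le CL\rho^N$ for all $\rho\ge1$.

Let $H:=F(u/c_0)$. Jensen's inequality shows that $H(s,\cdot)\le\phi_{\sqrt s}*F(w/c_0)$. For $0<s\le1$ it follows that
\[
\int_{B_1}H(s,y)\,dy\le\int_\rn\phi(z)\int_{B(0,2+|z|)}F(w(y)/c_0)\,dy\,dz\le CL .
\]
Fix $\eta\in C_c^\infty(B_1)$ with $1_{B_0}\le\eta\le1$. For $0<\sigma<1$, equation \eqref{heat.eq} yields
\[
\int_\sigma^1\!\!\int|\nabla\log u|^2\eta
=\int_\sigma^1\!\!\int H\Delta\eta+4\int\big(H(\sigma,\cdot)-H(1,\cdot)\big)\eta\le CL .
\]
Let $\sigma\to0$ and use \eqref{box.eq}.
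\end{proof}

\section{An application to Dahlberg--Kenig--Pipher operators}\label{dkp.sec}
\noindent Theorem~\ref{main.thm} can replace \eqref{bes.eq} in the application given in \cite[Section 4]{BES}. That section contains the full definitions, and we take from it the formulation of the two results quoted below. For rougher domains see \cite{DLM}.

Let $A$ be a real matrix function on $\R^{n+1}_+$ that is $\Lambda$-elliptic, meaning that $\|A\|_\infty\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. Put
\[
d\nu(r,x):=\bigg(\inf_{A_0}\fint_{(r/2,r)\times B(x,r)}|A-A_0|^2\bigg)\frac{dx\,dr}{r},
\]
where $A_0$ runs over the constant $\Lambda$-elliptic matrices. Let $\omega$ be the elliptic measure of $-\operatorname{div}A\nabla$ with pole at infinity. It is doubling, with a constant depending on $n$ and $\Lambda$. Fix a non-zero $\varphi\in C_c^\infty(B(0,2))$ with $\varphi\ge0$, and define $\tilde\mu_w$ by \eqref{mu.eq} with $\varphi$ in place of $\phi$.
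\begin{itemize}
\item If $\car{\nu}<\infty$, then $\omega$ has a density $k$, and $\car{\tilde\mu_k}\le C\car{\nu}$ with $C$ depending on $n$, $\Lambda$ and $\varphi$ \cite[Theorem 4.1]{BTZ}.
\item If $w$ is doubling, then $\car{\mu_w}\le C\car{\tilde\mu_w}$ with $C$ depending on $n$, $\varphi$ and the doubling constant \cite[Corollary 12]{KorC}.
\end{itemize}
Applying Theorem~\ref{main.thm} to $k$ gives the following.

\begin{corollary}
If $\car{\nu}<\infty$, then
\[
\log[k]_{A_\infty}\le C\car{\nu},\qquad \|\log k\|_{\BMO}\le C\Big(\sqrt{\car{\nu}}+\car{\nu}\Big),
\]
where $C$ depends only on $n$ and $\Lambda$.
\end{corollary}

\section{Further remarks}\label{remarks.sec}

\subsection{Sharpness}
Take $w(x)=1+\delta\cos x_1$ with $0<\delta\le1/2$. Then $u(s,x)=1+\delta e^{-s/4}\cos x_1$, so $|\nabla\log u|^2\le4\delta^2e^{-s/2}$, and \eqref{box.eq} gives $\car{\mu_w}\le4\delta^2$. On the other hand,
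\[
|\log w(x)-\log w(y)|\ge\tfrac23\,\delta\,|\cos x_1-\cos y_1| .
\]
Averaging over $x,y\in B(0,1)$ shows that $\|\log w\|_{\BMO}\ge\delta/C$, and then \eqref{osc.eq} forces $\log[w]_{A_\infty}\ge\delta^2/C$. Hence neither power in Theorem~\ref{main.thm} can be raised for small Carleson norms.

\subsection{The doubling hypothesis}
It is remarked in \cite[Section 2]{BTZ}, with reference to \cite{FKP}, that doubling cannot be dropped from the Carleson characterization of $A_\infty$, in view of the weights $w_k(x)=\min\{1/|x|,k\}$. These fail to be doubling when $n=1$. Our proof is specific to the heat kernel, and for this kernel one can see directly that the example is no obstruction.

Indeed, $w_k(x)=kw_1(kx)$, so $\car{\mu_{w_k}}$ does not depend on $k$. As $k\to\infty$, the weights $w_k/(2\log k)$ tend to zero uniformly away from the origin, while their mass in $(-1,1)$ tends to one. Their convolutions with $\phi_r$ thus converge pointwise to $\phi_r$, together with the first derivatives. By Fatou's lemma,
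\[
\liminf_{k\to\infty}\mu_{w_k}\big(T(B(0,1))\big)\ge\int_0^1\!\!\int_{-1}^1\frac{4x^2}{r^3}\,dx\,dr=\infty .
\]
So $\car{\mu_{w_k}}=\infty$ for every $k$, as Theorem~\ref{main.thm} predicts. We make no claim about other kernels in the absence of doubling.

\end{document}
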